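\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Wolff potential estimates up to the boundary]
{Wolff potential estimates up to the boundary\\ for quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-\Delta_p u=\sigma u^q+\mu$, $0<q<p-1$, in a bounded domain $\Om\subset\R^n$ that supports Hardy's inequality. Here $\sigma$ and $\mu$ are arbitrary nonnegative locally finite measures. We prove global pointwise estimates
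$$c\,\RR\Psi\le u\le C\,\RR\Psi_\theta\quad\text{in }\Om,$$
where $\RR$ denotes the least $p$-superharmonic majorant, $\Psi$ is a sum of local Wolff potentials, and $\Psi_\theta$ differs from $\Psi$ by a weight that is logarithmic in Lipschitz domains. For $\sigma=0$ this carries the Kilpel\"ainen--Mal\'y estimate up to the boundary, with a sharp Dini condition on the weight.

We also show that for $p\ne2$ no potential of Wolff type can give bilateral estimates in a bounded $C^1$ domain, even if a small power of the distance to the boundary may be lost. In fact, the class of data for which $-\Delta_pu=\mu$ has a positive solution is not closed under addition. The separation of $\sigma$ and $\mu$, which holds in $\R^n$, fails as well.
\end{abstract}
\subjclass[2020]{Primary 35J92; Secondary 31C45, 35J25}
\keywords{Wolff potentials, $p$-Laplacian, boundary estimates, obstacle problem}

\maketitle
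\tableofcontents

\section{Introduction}\label{sec1}

This paper is concerned with the size, up to the boundary, of solutions to
\begin{equation}\label{eq}
-\Delta_p u=\sigma u^q+\mu,\quad u\ge0\quad\text{in }\Om.
\end{equation}
Here $\Om\subset\R^n$ is a bounded domain, $n\ge2$, $1<p<\infty$ and $0<q<p-1$. The data $\sigma,\mu$ belong to the class $M^+(\Om)$ of nonnegative locally finite measures, and may have infinite mass near $\partial\Om$.

A \textit{solution} is a $p$-superharmonic function $u\in L^q_{\rm loc}(\Om,\sigma)$ whose Riesz measure $-\Delta_pu$ equals $\sigma u^q+\mu$. For a \textit{supersolution}, equality is replaced by $\ge$. When the data have finite energy, the Dirichlet condition means that $u\in W^{1,p}_0(\Om)$. For larger data one looks instead for positive solutions that are as small as possible (see \cite{H1}).

The local theory rests on the truncated Wolff potential
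\[
\W^r\omega(x)=\int_0^r\left[\frac{\omega(B(x,t))}{t^{n-p}}\right]^{\frac1{p-1}}\frac{dt}{t}
\]
and on the theorem of Kilpel\"ainen and Mal\'y \cite{KM2} (see \cite{Mi} for all $p>1$): \textit{if $u\ge0$ is $p$-superharmonic in $B(x,3r)$ and $\omega=-\Delta_pu$, then}
\begin{equation}\label{km}
C^{-1}\,\W^r\omega(x)\le u(x)\le C\Big(\inf_{B(x,r)}u+\W^{2r}\omega(x)\Big),\quad C=C(n,p).
\end{equation}
In the entire space, with $p<n$ and $\inf u=0$, this gives $u\approx\W^\infty\omega$. Building on \cite{CV}, Verbitsky \cite{V1} proved that all such positive solutions of \eqref{eq} in $\R^n$ satisfy
\begin{equation}\label{entire}
u\approx(\W^\infty\sigma)^{\frac{p-1}{p-1-q}}+\K\sigma+\W^\infty\mu,
\end{equation}
where $\K$ is the intrinsic potential introduced in \cite{CV}. In particular, $\sigma$ and $\mu$ do not interact: \eqref{eq} is solvable in $\R^n$ as soon as $-\Delta_pu=\sigma u^q$ and $-\Delta_pu=\mu$ are.

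For $p=2$ there is an analogue of \eqref{entire} in uniform domains, written in terms of Green's function \cite{V2}. For $p\neq2$, to our knowledge, no counterpart has been available even for $\sigma=0$ in a ball. The global bound $u\le C\,\W^{2\operatorname{diam}\Om}\mu$ of \cite{PV} does not decay at the boundary, and is void for infinite measures. Hara \cite{H1} points out this difficulty, and notes that solvability for infinite measures had been posed as an open problem. His criteria for the equation $-\Delta_pu=\sigma u^q$ are integral conditions on the solution of $-\Delta_pw=\sigma$ itself. Boundary Harnack inequalities are known for $p$-harmonic functions in Lipschitz domains \cite{LN} and in uniform domains \cite{H2}, and for bounded right-hand sides in Lipschitz domains with small constant \cite{AKS}.

We prove two theorems. The first says that, up to a weight which is logarithmic in Lipschitz domains, the solution is the least $p$-superharmonic majorant of its local Wolff potentials. The second says that this nonlinear operation cannot be replaced by any formula of the usual type.

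Let $d(x)=\operatorname{dist}(x,\partial\Om)$. Our only assumption on $\Om$ in the first theorem is Hardy's inequality
\begin{equation}\label{hardy}
\int_\Om\frac{|f|^p}{d^p}\,dx\le C_H\int_\Om|\nabla f|^p\,dx,\quad f\in W^{1,p}_0(\Om).
\end{equation}
It holds whenever $\R^n\setminus\Om$ is uniformly $p$-fat \cite{L1}. This covers Lipschitz and NTA domains, simply connected planar domains, and all bounded domains if $p>n$.

Put $\rho(x)=d(x)/10$ and $\beta=\frac{p-1-q}{p-1}$. For $B=B(x,t)\subset\Om$, let $\kappa(B)$ be the least constant such that
\begin{equation}\label{kappa}
\|\W^{2t}\nu\|_{L^q(B,\sigma)}\le\kappa(B)\,\nu(\R^n)^{\frac1{p-1}}\quad\text{for all finite measures }\nu\ge0.
\end{equation}
The local versions of the potentials in \eqref{entire} are
\[
\W_\Om\mu(x)=\W^{\rho(x)}\mu(x),\qquad
\K_\Om\sigma(x)=\int_0^{\rho(x)}\left[\frac{\kappa(B(x,t))^{q/\beta}}{t^{n-p}}\right]^{\frac1{p-1}}\frac{dt}t .
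\]
By Fatou's lemma they are lower semicontinuous.

The quasihyperbolic distance $k(x,y)$ is the infimum of $\int ds/d$ over curves joining $x$ and $y$ in $\Om$. Fix $x_0\in\Om$ and write $k(x)=k(x,x_0)$. Let $\theta\colon[0,\infty)\to(0,1]$ be a continuous nonincreasing function with
\begin{equation}\label{dini}
\int_0^\infty\theta(t)^\gamma\,dt\le1,\qquad\gamma=\min(1,p-1).
\end{equation}
Set $\Theta(x)=\theta(k(x))$ and
\begin{align*}
\Psi&=(\W_\Om\sigma)^{1/\beta}+\K_\Om\sigma+\W_\Om\mu,\\
\Psi_\theta&=\Theta^{-1/\beta}\big[(\W_\Om\sigma)^{1/\beta}+\K_\Om\sigma\big]+\Theta^{-1}\,\W_\Om\mu .
\end{align*}
In a Lipschitz domain one can take $\Theta^{-1}\approx\log^s(e\operatorname{diam}\Om/d)$ with any $s>\max(1,\frac1{p-1})$.

Finally, for a lower semicontinuous function $F\ge0$, let $\RR F$ be the infimum of all $p$-superharmonic functions $v\ge F$ in $\Om$. If there are none, $\RR F\equiv\infty$. Otherwise $\RR F$ is itself $p$-superharmonic \cite[Lemma 7.4]{HKM}, and it is the solution of the obstacle problem with obstacle $F$.

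\begin{Thm}\label{thm1}
Suppose that $\Om$ satisfies \eqref{hardy}, that $\theta$ satisfies \eqref{dini}, and that $\sigma,\mu\in M^+(\Om)$ are not both zero. There are positive constants $c,C$, depending only on $n,p,q$ and $C_H$, with the following properties.

{\rm(i)} Every positive supersolution of \eqref{eq} satisfies $u\ge c\,\RR\Psi$. In particular, the condition $\RR\Psi\not\equiv\infty$ is necessary for the existence of a positive solution.

{\rm(ii)} If $\RR\Psi_\theta\not\equiv\infty$, then \eqref{eq} has a positive solution $u$ such that
\begin{equation}\label{main}
c\,\RR\Psi(x)\le u(x)\le C\,\RR\Psi_\theta(x),\quad x\in\Om.
\end{equation}
Moreover, \eqref{main} holds for every positive solution $u\in W^{1,p}_0(\Om)$.

{\rm(iii)} The Dini condition is sharp. If $\Om$ is a ball centered at $x_0$ and $\int_0^\infty\theta^\gamma dt=\infty$, then for $\sigma=0$ there is a measure $\mu$ with $\RR\Psi_\theta\not\equiv\infty$ such that no supersolution is bounded by a multiple of $\RR\Psi_\theta$.
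\end{Thm}

Of course, \eqref{main} then holds for the minimal positive solution whenever there is one. We record two special cases. Let $g$ be the least $p$-superharmonic majorant of the indicator function of $B(x_0,\rho(x_0))$. It plays the role of Green's function near $\partial\Om$.

\begin{Cor}\label{cor1}
Under the assumptions of Theorem \ref{thm1}, the following hold.

{\rm(a)} Let $u\in W_0^{1,p}(\Om)$ solve $-\Delta_pu=\mu$, where $\mu$ is supported in $\{k\le N\}$ and $N\ge1$. Then
\[
c\,\RR(\W_\Om\mu)\le u\le C\,N^{1/\gamma}\,\RR(\W_\Om\mu)\quad\text{in }\Om.
\]

{\rm(b)} If $\Psi_\theta/g$ is bounded, then \eqref{eq} has a solution $u\approx g$, with constants that depend also on the data.
\end{Cor}

The two sides of \eqref{main} do not match exactly, so a gap remains between our necessary and sufficient conditions for existence. One might hope to close it, and to dispense with $\RR$, by finding the right boundary version of the Wolff potential, as Green's potential does for $p=2$. The next theorem rules this out.

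\begin{Thm}\label{thm2}
Let $p\ne2$, and let $\Om\subset\R^n$ be any bounded $C^1$ domain. There are $\ep>0$ and locally bounded functions $f_1,f_2\ge0$ in $\Om$ with the following properties.

{\rm(i)} Each of the equations $-\Delta_pu=d^{-\ep}f_i$, $i=1,2$, has a positive solution, but no nonnegative $p$-superharmonic function satisfies
\[
-\Delta_pu\ge d^{\,\ep}(f_1+f_2)\quad\text{in }\Om.
\]

{\rm(ii)} For every $0<q<p-1$ there is a locally bounded function $\sigma\ge0$ such that both $-\Delta_pu=\sigma u^q$ and $-\Delta_pu=f_2$ have positive solutions, but $-\Delta_pu=\sigma u^q+f_2$ has no nonnegative supersolution.
\end{Thm}

Thus solvability cannot be characterized by the finiteness of any norm or quasinorm of the data. For a bounded, compactly supported $f\ge0$, let $u_f\in W_0^{1,p}(\Om)$ solve $-\Delta_pu_f=f$.

\begin{Cor}\label{cor2}
Let $p,\Om,\ep$ be as in Theorem \ref{thm2}, and let $x\in\Om$. There are no nonnegative functional $P$ and constant $C$ such that, for all bounded compactly supported $f,h\ge0$,
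\begin{gather*}
P(f+h)\le C\,[P(f)+P(h)],\\
C^{-1}P(d^{\,\ep}f)\le u_f(x)\le C\,P(d^{-\ep}f).
\end{gather*}
\end{Cor}

This excludes, for instance, every expression
\[
P(f)=\int\Big(\int_\Om G(x,y,t)f(y)\,dy\Big)^{\frac1{p-1}}dm(t)
\]
with a nonnegative kernel $G$ and a nonnegative measure $m$. Any such expression misses the solution by a power of $d$, whereas \eqref{main} loses only a power of $\log(1/d)$.

Theorem \ref{thm1} is derived from a comparison theorem for $p$-superharmonic functions. It is a nonlinear counterpart of Ancona's theorem \cite{An} on the stability of Green's functions under perturbations with Dini decay. The local estimates for the term $\sigma u^q$ are adapted from \cite{CV} and \cite{V1}.

Theorem \ref{thm2} starts from the periodic $p$-harmonic function with which Wolff \cite{W} and Lewis \cite{L2} disproved Fatou's theorem (see also \cite{ALV}). Llorente, Manfredi and Wu \cite{LMW} used translates of this function to show that $p$-harmonic measure in the half-plane is not additive on null sets, and we borrow that idea. In place of their gap series we build superharmonic functions that follow a Riesz product with geometrically spaced frequencies. This is what produces a power rate and allows curved boundaries.

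Sec.~\ref{sec2} contains preliminaries and a trace inequality. The comparison theorem is proved in Sec.~\ref{sec3}, Theorem \ref{thm1} in Sec.~\ref{sec4}, and Theorem \ref{thm2} in Sec.~\ref{sec5}.

\section{Nonlinear potentials}\label{sec2}

In Secs.~\ref{sec2}--\ref{sec4} we assume \eqref{hardy}. Constants depend only on $n,p,q,C_H$ unless otherwise indicated. ``Superharmonic'' means $p$-superharmonic.

We use the following facts from \cite{HKM}. Superharmonic functions are quasicontinuous and finite quasi-everywhere. An inequality between two of them that holds a.e.\ holds everywhere. An increasing limit of superharmonic functions in $\Om$ is superharmonic or identically infinite. If $u\ge0$ is superharmonic in a ball $2B$, then the weak Harnack inequality
\begin{equation}\label{wh}
\Big(\frac1{|B|}\int_Bu^\alpha\,dx\Big)^{1/\alpha}\le C\inf_Bu
\end{equation}
holds with some $\alpha=\alpha(n,p)>0$. A nonnegative measure in $W^{-1,p'}(\Om)$ does not charge sets of zero $p$-capacity, and it acts on $W_0^{1,p}(\Om)$ by integration of quasicontinuous representatives.

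We also need two general results.

\textit{Comparison} \cite[Theorem 3.1]{H1}. If $u,v\ge0$ are superharmonic in $\Om$, $u\in W^{1,p}_0(\Om)$ and $-\Delta_pu\le-\Delta_pv$, then $u\le v$.

\textit{Compactness} \cite[Theorem 1.17]{KM1}, \cite[Theorem 3.1]{TW}. A sequence of nonnegative superharmonic functions with a common superharmonic majorant has a subsequence that converges a.e.\ to a superharmonic function. The Riesz measures of this subsequence converge weakly to that of the limit.

Write $B_x=B(x,\rho(x))$. For a positive superharmonic function $u$ in $\Om$, put $\underline u(x)=\inf_{B_x}u$. If $k(x,y)\le1/20$, then $B_x\cap B_y$ occupies a fixed proportion of $B_y$, so $\underline u(x)\le C\underline u(y)$ by \eqref{wh}. Chaining gives
\begin{equation}\label{chain}
\underline u(x)\le e^{C(1+k(x,y))}\,\underline u(y),\quad x,y\in\Om.
\end{equation}

Next let $\omega=-\Delta_pu$ and $m(r)=\inf_{B(x,r)}u$. For $0<r\le\rho(x)$ we have
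\begin{equation}\label{incr}
\left[\frac{\omega(B(x,r))}{r^{n-p}}\right]^{\frac1{p-1}}\le C\,\big(m(r)-m(10r)\big).
\end{equation}
Indeed, for each $y\in B(x,r)$ the left side is at most $C\,\W^{3r}\omega(y)$, and \eqref{km} applies to $u-m(10r)$ in $B(y,9r)$.

We exhaust $\Om$ by the compact sets
\[
\Om_0=\emptyset,\qquad\Om_j=\{x\in\Om:k(x)\le2^j\},\quad j\ge1.
\]
Suppose that $d(x_0)=\underline u(x_0)=1$. Since $d$ is $1$-Lipschitz, $|\log d(x)|\le k(x)$ and $|x-x_0|\le e^{k(x)}$. Hence $\Om_j$ is covered by at most $\exp(C2^j)$ balls $B_x$ with $x\in\Om_j$. It follows from \eqref{chain} and \eqref{incr} that
\begin{equation}\label{growth}
\omega(\Om_j)+\sup_{\Om_j}\Big(d+\frac1d+\underline u+\frac1{\underline u}\Big)\le\exp(C2^j),\quad j\ge1.
\end{equation}

The next lemma localizes a trace inequality that is known in $\R^n$ (see \cite{V3}).

\begin{Lem}\label{trace}
If $\nu\in M^+(\Om)\cap W^{-1,p'}(\Om)$, then
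\[
\int_\Om\frac{|f|^p}{(\W_\Om\nu)^{p-1}}\,d\nu\le C\int_\Om|\nabla f|^p\,dx,\quad f\in W^{1,p}_0(\Om).
\]
\end{Lem}

\begin{proof}
By Fatou's lemma we may assume that $f\in C_0^\infty(\Om)$. Cover $\Om$ by balls $B=B(y,r)$ with $r=d(y)/100$, such that the balls $4B$ have bounded overlap. Fix one of them with $\nu(B)>0$. Let $h\in W^{1,p}_0(4B)$ be the superharmonic solution of $-\Delta_ph=\nu|_B$.

Let $x\in B$ and $m=\inf_{B(x,r)}h$. Testing the equation with $\min(h,m)$ and using Poincar\'e's inequality, we get $m^pr^{n-p}\le Cm\,\nu(B)$. Thus $m\le C\,\W^{4r}\nu(x)$. Since $4r\le\rho(x)$, \eqref{km} shows that $h\le C\,\W_\Om\nu$ in $B$.

Now test with $|\varphi|^p(h+\delta)^{1-p}$, where $\varphi\in C_0^\infty(4B)$ and $\delta>0$. Using Young's inequality and letting $\delta\to0$, we obtain
\[
\int_B|\varphi|^ph^{1-p}\,d\nu\le\int|\nabla\varphi|^p\,dx .
\]
Take for $\varphi$ the product of $f$ and a standard cutoff function equal to $1$ on $B$. Then
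\[
\int_B\frac{|f|^p}{(\W_\Om\nu)^{p-1}}\,d\nu\le C\int_{4B}\Big(|\nabla f|^p+\frac{|f|^p}{d^p}\Big)dx.
\]
It remains to sum over the balls and apply \eqref{hardy}.
\end{proof}

\section{Comparison of superharmonic functions}\label{sec3}

In the following theorem the Riesz measure of $u$ is not compared with that of $v$, which may well be zero. It is only required to be small relative to $u$ itself, and only where $u>v$.

\begin{Thm}\label{thm3}
There are positive constants $\ep,C$, depending only on $n,p,C_H$, with the following property. Let $\theta$ satisfy \eqref{dini}. Let $u,v$ be positive superharmonic functions in $\Om$, with $u\in W^{1,p}_0(\Om)$ and $\omega=-\Delta_pu$. If
\begin{equation}\label{small}
\W_\Om\omega\le\ep\,\Theta\,u\quad\text{on the set }G=\{v<u<\infty\},
\end{equation}
then $u\le Cv$ in $\Om$.
\end{Thm}

The proof uses two lemmas. The first turns an integral bound for $(u-w)_+$ into a pointwise bound. It is essential that the coefficient of $w(x)$ is exactly $1$.

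\begin{Lem}\label{local}
Let $u,w\ge0$ be superharmonic in $\Om$, let $\omega=-\Delta_pu$, and suppose that $w(x)\le u(x)<\infty$. Then, for every integer $T\ge1$,
\[
u(x)\le w(x)+C_0\bigg[\frac{u(x)}T+\W_\Om\omega(x)+\Big(\frac{3^{nT}}{d(x)^n}\int_{B_x}(u-w)_+^p\,dy\Big)^{1/p}\bigg],
\]
where $C_0=C_0(n,p)$.
\end{Lem}

\begin{proof}
Let $m_u(r)$ and $m_w(r)$ be the infima of $u$ and $w$ over $B(x,r)$. Both are monotone in $r$ and lie between $0$ and $u(x)$. Hence one of the radii $r=3^{-i}\rho(x)$, $1\le i\le T$, satisfies
\[
m_u(r)-m_u(3r)+m_w(r)-m_w(3r)\le2u(x)/T.
\]
By \eqref{km} applied to $u-m_u(3r)$,
\[
u(x)\le m_u(3r)+Cu(x)/T+C\,\W_\Om\omega(x).
\]
By \eqref{wh} applied to $w-m_w(3r)$, we have
\[
w\le m_w(3r)+Cu(x)/T\le w(x)+Cu(x)/T
\]
on at least half of $B(x,r)$. On that set $u-w\ge m_u(3r)-w(x)-Cu(x)/T$. Therefore
\[
m_u(3r)\le w(x)+C\,\frac{u(x)}T+\Big(\frac2{|B(x,r)|}\int_{B_x}(u-w)_+^p\,dy\Big)^{1/p}.
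\]
Since $r\ge3^{-T}\rho(x)$, the lemma follows.
\end{proof}

Now let $u,v$ be as in Theorem \ref{thm3}. We may assume that $v\in W^{1,p}_0(\Om)$. Indeed, for $0\le\varphi\in C_0^\infty(\Om)$, testing a truncation of $v$ with $(\varphi-v)_+$ gives $\|\nabla\min(\varphi,v)\|_p\le\|\nabla\varphi\|_p$. Letting $\varphi\to u$, we see that $\min(u,v)\in W^{1,p}_0(\Om)$. Replacing $v$ by $\min(u,v)$ does not change $G$.

For $t\ge0$, put
\[
z_t=(u-e^tv)_+\in W_0^{1,p}(\Om),\qquad E(t)=\int_\Om z_t\,d\omega .
\]
The function $E$ is finite and nonincreasing, and $z_t=0$ $\omega$-a.e.\ outside $G$. Put $\ep_0=\ep$ and $\ep_j=\ep\,\theta(2^j)$ for $j\ge1$. By \eqref{small},
\begin{equation}\label{smallj}
\W_\Om\omega\le\ep_ju\quad\text{on }G\setminus\Om_j,\quad j\ge0.
\end{equation}

\begin{Lem}\label{decay}
For $t\ge0$ and $0<h\le1$,
\begin{equation}\label{energy}
\int_\Om|\nabla z_{t+h}|^p\,dx\le C\,h^{-(2-p)_+}E(t).
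\end{equation}
Moreover, there is $A_1=A_1(n,p,C_H)\ge1$ such that, if $h_j:=A_1\ep_j^\gamma\le1$, then
\begin{equation}\label{iter}
E(t+2mh_j)\le2^{-m}E(t)+2\int_{\Om_j}z_t\,d\omega,\quad m=1,2,\dots
\end{equation}
\end{Lem}

\begin{proof}
Test the equations for $u$ and for the superharmonic function $e^tv$ with $z_t$, and subtract. The monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ gives
\begin{equation}\label{mono}
\int_{\{\nabla z_t\ne0\}}\big(|\nabla u|+e^t|\nabla v|\big)^{p-2}|\nabla z_t|^2\,dx\le C\,E(t).
\end{equation}
For $p\ge2$, this inequality at the level $t+h$ implies \eqref{energy}.

Let $p<2$. On the set $\{z_{t+h}>0\}$, put $D=|\nabla z_t|+|\nabla z_{t+h}|$. Then $D\ge(e^h-1)e^t|\nabla v|$ and $|\nabla u|\le D+e^t|\nabla v|$. Hence
\[
|\nabla u|+e^{t+h}|\nabla v|\le CD/h.
\]
Adding \eqref{mono} at the levels $t$ and $t+h$, we get $h^{2-p}\int_{\{z_{t+h}>0\}}D^p\,dx\le CE(t)$. This proves \eqref{energy}.

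Where $z_{t+2h}>0$ we have $z_{t+h}\ge(1-e^{-h})u\ge hu/2$. Together with \eqref{smallj}, this shows that $\omega$-a.e.\ outside $\Om_j$,
\[
z_{t+2h}\le\Big(\frac2h\Big)^{p-1}\frac{z_{t+h}^p}{u^{p-1}}\,\mathbf 1_G
\le\Big(\frac{2\ep_j}h\Big)^{p-1}\frac{z_{t+h}^p}{(\W_\Om\omega)^{p-1}}.
\]
Note that $p-1+(2-p)_+=(p-1)/\gamma$. By Lemma \ref{trace} and \eqref{energy},
\[
\int_{\Om\setminus\Om_j}z_{t+2h}\,d\omega\le C\,(\ep_j^\gamma/h)^{(p-1)/\gamma}E(t).
\]
For $h=h_j$ and $A_1$ large, the right side is at most $E(t)/2$. Thus
\[
E(t+2h_j)\le\tfrac12E(t)+\int_{\Om_j}z_t\,d\omega .
\]
Since $z_t$ decreases in $t$, iteration gives \eqref{iter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
After a dilation, and after multiplying $u$ and $v$ by the same constant, we may assume that $d(x_0)=\underline u(x_0)=1$. By \eqref{dini} and the monotonicity of $\theta$, for small $\ep$ we have
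\begin{equation}\label{sum}
\sum_{j\ge0}\ep_j\le\sum_{j\ge0}2^jh_j\le3A_1\ep^\gamma\le1.
\end{equation}
We pass through the sets $\Om_j$ twice. Going inward, we obtain a bound for $E$ that does not depend on the energy of $u$. Going outward, we obtain the pointwise bound.

\textit{Step 1.} Let $x\in G$. By \eqref{km} with $r=\rho(x)/2$, \eqref{wh} and \eqref{small},
\[
u(x)\le C\underline u(x)+C\ep\,u(x).
\]
So $u\le C\underline u$ on $G$ if $\ep$ is small. By \eqref{growth}, there is an integer $A=A(n,p)\ge1$ such that
\[
\int_{\Om_j}z_t\,d\omega\le\int_{\Om_j\cap G}u\,d\omega\le2^{A2^j},\quad j\ge0,\ t\ge0.
\]
Put $a_j=3\cdot2^{A2^j}$. Applying \eqref{iter} with $m=(A+2)2^j$, we see that
\[
E(t)\le a_{j+1}\quad\Longrightarrow\quad E\big(t+2(A+2)2^jh_j\big)\le a_j .
\]
Since $E(0)<\infty$, we have $E(0)\le a_J$ for some $J$. Use the implication for $j=J-1,\dots,0$. In view of \eqref{sum},
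\begin{equation}\label{step1}
E(t_0)\le a_0,\qquad t_0:=2(A+2).
\end{equation}

\textit{Step 2.} We construct $t_0\le t_1\le\cdots$ such that
\begin{equation}\label{ind}
u\le e^{t_j}v\quad\text{on }\Om_j\cap\{u<\infty\}.
\end{equation}
For $j=0$ there is nothing to prove. Assume \eqref{ind} for some $j$. Let $A_2$ be a large integer, to be chosen below, and put
\[
t=t_j+2A_22^jh_j+2^{-j}.
\]
By \eqref{ind}, $z_{t_j}=0$ $\omega$-a.e.\ on $\Om_j$. Hence \eqref{iter} and \eqref{step1} give $E(t-2^{-j})\le2^{-A_22^j}a_0$. By \eqref{energy} with $h=2^{-j}$ and \eqref{hardy},
\begin{equation}\label{tiny}
\int_\Om z_t^p\,d^{-p}\,dx\le C\,2^j\,2^{-A_22^j}.
\end{equation}

Let $x\in\Om_{j+1}$ and $e^tv(x)<u(x)<\infty$. Then $x\in G\setminus\Om_j$. Fix an integer $T_0\ge8C_0$, and apply Lemma \ref{local} with $w=e^tv$ and $T=T_02^j$. By \eqref{growth}, each of the quantities $3^{nT}$, $T$, $d(x)^{p-n}$ and $1/u(x)$ is at most $\exp(C2^j)$. Thus, by \eqref{tiny}, we can choose $A_2=A_2(n,p,C_H)$ so that
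\[
\Big(\frac{3^{nT}}{d(x)^n}\int_{B_x}z_t^p\,dy\Big)^{1/p}\le\frac{u(x)}T .
\]
Lemma \ref{local} and \eqref{smallj} now give
\[
(1-\eta_j)\,u(x)\le e^tv(x),\qquad\eta_j=C_0(2/T+\ep_j).
\]
If $\ep\le1/(4C_0)$, then $\eta_j\le1/2$. So \eqref{ind} holds for $j+1$ with $t_{j+1}=t+2\eta_j$.

By \eqref{sum}, $\sup_jt_j\le C$. Hence $u\le e^Cv$ a.e., and therefore everywhere in $\Om$.
\end{proof}

\section{Equations with sub-natural growth terms}\label{sec4}

To deduce Theorem \ref{thm1} we need local forms of two estimates that are known in $\R^n$. For the first, see \cite{CV}, from which the maximal function argument is taken. The second follows \cite[Lemma 3.3]{V1}.

\begin{Lem}\label{lower}
Every positive supersolution of \eqref{eq} satisfies $u\ge c\,\Psi$ in $\Om$.
\end{Lem}

\begin{proof}
Let $\omega=-\Delta_pu$. By \eqref{km}, $\W_\Om\mu\le\W_\Om\omega\le Cu$.

Fix $x\in\Om$ and let $m(r)=\inf_{B(x,r)}u$. Since $m(r)^q\sigma(B(x,r))\le\omega(B(x,r))$, inequality \eqref{incr} and the concavity of $s^\beta$ give, for $r\le\rho(x)$,
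\begin{align*}
\left[\frac{\sigma(B(x,r))}{r^{n-p}}\right]^{\frac1{p-1}}
&\le C\,m(r)^{\beta-1}\big(m(r)-m(10r)\big)\\
&\le C\big(m(r)^\beta-m(10r)^\beta\big).
\end{align*}
When we integrate with respect to $dr/r$, the right side telescopes. Thus $\W_\Om\sigma(x)\le Cu(x)^\beta$.

Finally, let $B=B(x,t)$ with $t\le\rho(x)$, and let $d\omega'=u^q\mathbf 1_B\,d\sigma$. For a finite measure $\nu$, put
\[
M\nu(y)=\sup_{r>0}\frac{\nu(B(y,r))}{\omega'(B(y,r))}.
\]
By \eqref{km}, for $\omega'$-a.e.\ $y\in B$,
\[
\W^{2t}\nu(y)\le M\nu(y)^{\frac1{p-1}}\,\W^{2t}\omega'(y)\le C\,M\nu(y)^{\frac1{p-1}}\,u(y).
\]
By Besicovitch's covering theorem, $\omega'(\{M\nu>\lambda\})\le C\nu(\R^n)/\lambda$. Hence
\[
\int_B(\W^{2t}\nu)^q\,d\sigma\le C\int(M\nu)^{1-\beta}\,d\omega'\le C\,\omega(B)^\beta\,\nu(\R^n)^{1-\beta}.
\]
This means that $\kappa(B)^{q/\beta}\le C\omega(B)$. Consequently $\K_\Om\sigma\le C\,\W_\Om\omega\le Cu$.
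\end{proof}

\begin{Lem}\label{upper}
If $u>0$ is superharmonic in $\Om$ and $u(x)<\infty$, then
\[
\W_\Om(u^q\sigma)(x)\le C\,u(x)^{1-\beta}\big[\W_\Om\sigma(x)+(\K_\Om\sigma(x))^\beta\big].
\]
\end{Lem}

\begin{proof}
Let $\omega=-\Delta_pu$ and $B=B(x,t)$ with $t\le\rho(x)$. For $y\in B$, \eqref{km} gives $u(y)\le Cu(x)+C\,\W^{2t}(\omega|_{3B})(y)$. By \eqref{kappa},
\[
\int_Bu^q\,d\sigma\le C\,u(x)^q\sigma(B)+C\,\kappa(B)^q\,\omega(3B)^{1-\beta}.
\]
Substitute this into the definition of $\W_\Om(u^q\sigma)(x)$. The first term contributes at most $Cu(x)^{1-\beta}\W_\Om\sigma(x)$. By H\"older's inequality, the second contributes at most
\[
C\,(\K_\Om\sigma(x))^\beta\,\big(\W^{3\rho(x)}\omega(x)\big)^{1-\beta}.
\]
Finally, $\W^{3\rho(x)}\omega(x)\le Cu(x)$ by \eqref{km}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) follows from Lemma \ref{lower}, because $u/c$ is a superharmonic majorant of $\Psi$.

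\textit{Solutions of finite energy.} Let $u\in W^{1,p}_0(\Om)$ be a positive solution, let $\omega=-\Delta_pu$, and let $v\ge\Psi_\theta$ be superharmonic. Then $v>0$ and
\begin{equation}\label{major}
\W_\Om\sigma+(\K_\Om\sigma)^\beta\le2\,\Theta\,v^\beta,\qquad\W_\Om\mu\le\Theta\,v .
\end{equation}
Let $\lambda\ge1$. By Lemma \ref{upper}, on the set $\{\lambda v<u<\infty\}$,
\[
\W_\Om\omega\le C\,\Theta\,(u^{1-\beta}v^\beta+v)\le C\lambda^{-\beta}\,\Theta\,u .
\]
For large $\lambda$, Theorem \ref{thm3} applies to $u$ and $\lambda v$. Hence $u\le Cv$, which proves \eqref{main} for $u$.

\textit{Existence.} Suppose that $v=\RR\Psi_\theta\not\equiv\infty$. By Lemma \ref{upper} and \eqref{major}, $\W_\Om(v^q\sigma)$ is finite on the dense set $\{v<\infty\}$. Hence $v\in L^q_{\rm loc}(\Om,\sigma)$.

Let $\sigma_j$ be the restriction of $\sigma$ to the compact set $\Om_j\cap\{v\le j\}$. Then $\sigma_j\uparrow\sigma$, and $\W_\Om\sigma_j$ is bounded on the support of $\sigma_j$. By Wolff's inequality (\cite{HW}, \cite[Sec.~4.5]{AH}), a compactly supported measure $\nu$ with $\int\W^r\nu\,d\nu<\infty$ for some $r>0$ belongs to $W^{-1,p'}$. (For $p>n$ every finite measure does.) So Lemma \ref{trace} applies to $\sigma_j$, and gives
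\begin{equation}\label{embed}
\|f\|_{L^p(\sigma_j)}\le C_j\|\nabla f\|_p,\quad f\in W_0^{1,p}(\Om).
\end{equation}

Let $\nu_\delta$ be the standard mollification of $\mu|_{\Om_j}$ at a small scale $\delta$. Then $\W_\Om\nu_\delta=0$ outside $\Om_{j+1}$. For $x\in\Om_{j+1}$ we have
\begin{align*}
\nu_\delta(B(x,t))&\le C(t/\delta)^n\mu(B(x,2\delta)),&&0<t\le\delta,\\
\nu_\delta(B(x,t))&\le\mu(B(x,t+\delta)\cap\Om_j),&&t>\delta.
\end{align*}
Splitting the integral at $t=\delta$ and $t=\rho(x)-\delta$, we get
\[
\W_\Om\nu_\delta\le C\,\W_\Om\mu+C_j\,\delta\,\mathbf 1_{\Om_{j+1}}.
\]
The function $\Theta v$ has a positive lower bound on $\Om_{j+1}$. We can therefore choose $\delta_j\to0$ so that the measures $\mu_j=\nu_{\delta_j}+\delta_j\mathbf 1_{B_{x_0}}dx$ satisfy $\W_\Om\mu_j\le C\,\Theta v$. They converge weakly to $\mu$.

Fix $j$. Put $w_0=0$, and let $w_{i+1}\in W^{1,p}_0(\Om)$ solve $-\Delta_pw_{i+1}=\sigma_jw_i^q+\mu_j$. The right side belongs to $W^{-1,p'}(\Om)$ by \eqref{embed}. The sequence $w_i$ increases by comparison, and
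\[
\|\nabla w_{i+1}\|_p^p\le C_j\big(\|\nabla w_{i+1}\|_p^{1+q}+\|\nabla w_{i+1}\|_p\big).
\]
Since $1+q<p$, it is bounded in $W_0^{1,p}(\Om)$. Its limit $u_j\in W^{1,p}_0(\Om)$ is a positive solution of $-\Delta_pu_j=\sigma_ju_j^q+\mu_j$. By the finite energy case, $u_j\le Cv$ with $C$ independent of $j$. Along a subsequence, $u_j$ converges a.e.\ to a superharmonic function $u\le Cv$, and $-\Delta_pu_j\to-\Delta_pu$ weakly.

For each $\lambda>0$, the functions $|\min(u_j,\lambda)-\min(u,\lambda)|$ are bounded in $W^{1,p}_{\rm loc}(\Om)$ by Caccioppoli's inequality, so they tend weakly to zero. Each $\sigma_i$ belongs to $W^{-1,p'}(\Om)$ and has compact support, on which $v$ is bounded. It follows that $u_j\to u$ in $L^1(\sigma_i)$ for every $i$. Passing to a further subsequence, we have $u_j\to u$ $\sigma$-a.e. By dominated convergence, $\sigma_ju_j^q\to\sigma u^q$ weakly. Thus $u$ solves \eqref{eq}.

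Clearly $u\not\equiv0$ if $\mu\ne0$. If $\sigma\neq0$, the same follows from Lemma \ref{lower}, which gives $u_j\ge c\,(\W_\Om\sigma_i)^{1/\beta}$ for $j\ge i$. Hence $u>0$ by \eqref{wh}, and (ii) is proved.

\textit{Sharpness.} Let $\Om=B(0,1)$ and $x_0=0$, so that $k=\log(1/d)$. Suppose that $\int_0^\infty\theta^\gamma dt=\infty$. Let $v=1$ if $p\ge2$, and $v=d$ if $p<2$. In both cases $v$ is concave, and hence superharmonic. Put
\[
d\mu=[\theta(k+1)\,v]^{p-1}d^{-p}\,dx .
\]
Then $\W_\Om\mu\le C\,\Theta v$, so $\RR\Psi_\theta\le Cv$. Compare a supersolution $u$ with the radial solutions for the data $\mu|_{B(0,r)}$, and let $r\to1$. This gives
\[
u(x)\ge c\int_{|x|}^1\mu(B(0,s))^{\frac1{p-1}}\,ds .
\]
If $p\ge2$, the integrand is at least $c\,(1-s)^{-1}\theta(1+\log\frac1{1-s})$ for $s\ge3/4$. The integral diverges, so there is no supersolution. If $p<2$, then $\mu(\Om)=\infty$, and so $u(x)/d(x)\to\infty$ as $|x|\to1$. This proves (iii).
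\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
In (a), $\W_\Om\mu$ vanishes where $k>2N$. Apply \eqref{main} with a function $\theta$ that equals $(4N)^{-1/\gamma}$ on $[0,2N]$ and satisfies \eqref{dini}. In (b), $\RR\Psi_\theta$ is bounded by a multiple of $g$, while $u\ge\underline u(x_0)\,g$ for every positive superharmonic $u$.
\end{proof}

\section{Failure of additivity}\label{sec5}

In this section $p\ne2$, $\Om$ is a bounded $C^1$ domain, and constants may depend on $\Om$ and on the objects constructed. Theorem \ref{thm2} will follow from Theorem \ref{thm1} and the next result. For $p=2$ it would be false, since the sum of the functions $U_i$ would be superharmonic.

\begin{Thm}\label{thm4}
There are a ball $B_0$ centered on $\partial\Om$, a number $s_0>0$, and finitely many positive superharmonic functions $U_1,\dots,U_N$ in $\Om$ such that
\[
\max_{1\le i\le N}U_i\ge d^{-s_0}\quad\text{in }\Om\cap B_0 .
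\]
\end{Thm}

We rely on the following result, due to Wolff \cite{W} for $p>2$ and to Lewis \cite{L2} for $1<p<2$ (see also \cite{LMW}). \textit{There is a bounded Lipschitz function $\Phi_0(s,y)$ on the closed upper half-plane which is $p$-harmonic for $y>0$, is $1$-periodic in $s$, tends to $0$ as $y\to\infty$, and satisfies $m_0:=\int_0^1\Phi_0(s,0)\,ds\ne0$.}

We may assume that $m_0>0$. For small $\eta>0$, put
\[
\Phi=1-\eta m_0/2+\eta\Phi_0,\qquad\psi(s)=\Phi(s,0).
\]
Then $1/2\le\Phi\le2$ and
\begin{equation}\label{logmean}
\int_0^1\log\psi\,ds=\eta m_0/2+O(\eta^2)>0 .
\end{equation}
By periodicity and the gradient estimate $|\nabla\Phi|\le C/y$, the limit of $\Phi$ as $y\to\infty$ is uniform in $s$. Since this limit is less than $1$, we can fix $L>0$ with $\max_s\Phi(s,L)<1$.

We write $x=(x',x_n)$. The first lemma provides a building block.

\begin{Lem}\label{block}
There are numbers $S>L'>L$ with $S\ge2n$, and a continuous function $b\colon\overline Z\to[1/2,3]$ which is $p$-harmonic in $Z=\{|x'|<S,\ 0<x_n<S\}$, such that:
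\begin{enumerate}
\item[(a)] $b(x',0)\ge\psi(x_1)$, with equality for $|x'|\le n$;
\item[(b)] $b(x',L)<1$ for $|x'|\le n$, and $b(x',L')\ge2$ for $|x'|\le S$;
\item[(c)] $b=3$ for $|x'|=S$, and $b<3$ for $|x'|\le n$, $0\le x_n\le L'$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $S>0$, let $b_S$ be the $p$-harmonic function in the cylinder $Z$ with the continuous boundary values
\[
\psi(x_1)+(3-\psi(x_1))\min\big(1,(2|x|/S-1)_+\big).
\]
These values equal $3$ on the top and on the lateral side. Regard $\Phi=\Phi(x_1,x_n)$ as a function on $\R^n_+$. By comparison, $\Phi\le b_S\le3$, and $b_S$ decreases as $S$ increases. The limit $b_\infty\ge\Phi$ is $p$-harmonic in $\R^n_+$ and takes the boundary values $\psi(x_1)$ continuously.

For $z\in\mathbb Z^{n-1}\times\{0\}$, comparison gives $b_\infty(\cdot+z)\le b_S$ for every $S$. Hence $b_\infty$ is periodic in $x'$. Test the equations for $b_\infty$ and $\Phi$ over one period cell with $(b_\infty-\Phi-\delta)_+\,\zeta(x_n/T)$. Here $\delta>0$, and $\zeta$ is a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Both gradients are $O(1/x_n)$, so the term containing $\zeta'$ is $O(T^{1-p})$. Letting $T\to\infty$ and using strict monotonicity, we get $\nabla(b_\infty-\Phi-\delta)_+=0$. Thus $b_\infty=\Phi$.

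By Dini's theorem, the first inequality in (b) holds for $b=b_S$ with some $S>\max(2n,L)$. The second holds if $L'$ is close enough to $S$. Property (a) is clear, and (c) follows from the strong maximum principle.
\end{proof}

Next we glue together translates and dilates of $b$. For $M\ge2$, consider the products
\[
P_0=1,\qquad P_j(s)=\prod_{l=0}^{j-1}\psi(M^ls),\quad j\ge1.
\]

\begin{Lem}\label{product}
Let $M$ be sufficiently large and $\delta>0$ sufficiently small. Let $\phi\colon\R^{n-1}\to\R$ be $\delta$-Lipschitz, and put $y=x_n-\phi(x')$. Then there is a positive superharmonic function $U$ in $D=\{y>0\}$ such that
\[
U(x)\ge c\,P_j(x_1)\quad\text{if }M^{-j-1}<y\le M^{-j},\quad j\ge0,
\]
where $c>0$ does not depend on $j$ or $x$.
\end{Lem}

\begin{proof}
We write $o(1)$ for quantities that tend to zero as $M\to\infty$ and $\delta\to0$, uniformly in all other variables. Let $r_j=M^{-j}$ and $z\in r_j\mathbb Z^{n-1}$. On the set where $|x'-z|\le Sr_j$ and $0<y\le L'r_j$, define
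\[
V_{j,z}(x)=P_j(z_1)\;b\Big(\frac{x'-z}{r_j},\ \frac{x_n-\phi(z)}{r_j}+\delta S\Big).
\]
The last argument of $b$ lies between $y/r_j$ and $y/r_j+2\delta S$. So, for small $\delta$, the function $V_{j,z}$ is well defined, and it is $p$-harmonic in the interior of this set.

The Lipschitz constant of $\log P_j$ is at most $CM^{j-1}$, and $\log b$ is uniformly continuous. Therefore
\begin{equation}\label{approx}
V_{j,z}(x)=e^{o(1)}\,P_j(x_1)\;b\Big(\frac{x'-z}{r_j},\frac y{r_j}\Big).
\end{equation}

For $0<y\le L'r_j$, let $H_j(x)$ be the minimum of $V_{j,z}(x)$ over all $z$ for which it is defined. There is always a lattice point $z$ with $|x'-z|\le nr_j$. By Lemma \ref{block}(c) and \eqref{approx}, it gives a strictly smaller value than any $z$ with $|x'-z|=Sr_j$. Thus $H_j$ is locally the minimum of finitely many $p$-harmonic functions. It is continuous, and it is superharmonic for $0<y<L'r_j$.

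By \eqref{approx} we have $H_j\ge P_j(x_1)/3$. By Lemma \ref{block}(b), there is a fixed $\lambda>0$ such that
\begin{equation}\label{cross}
\begin{aligned}
H_j&\le e^{-\lambda}P_j(x_1)&&\text{if }y=Lr_j,\\
H_j&\ge e^{\lambda}P_j(x_1)&&\text{if }y=L'r_j .
\end{aligned}
\end{equation}
Put $H_{-1}=1$. We claim that
\begin{equation}\label{bottom}
H_{j-1}=e^{o(1)}P_j(x_1)\quad\text{if }0<y\le L'r_j,\quad j\ge0.
\end{equation}
This is trivial for $j=0$. For $j\ge1$ we have $y/r_{j-1}\le L'/M$. Also, by periodicity, $\psi((x_1-z_1)/r_{j-1})=\psi(M^{j-1}x_1)$ for $z\in r_{j-1}\mathbb Z^{n-1}$. So \eqref{bottom} follows from \eqref{approx} and Lemma \ref{block}(a).

We may assume that $L'/M<L$. Define
\[
U=\begin{cases}
1,&y\ge L',\\
\min(H_{j-1},H_j),&Lr_j\le y\le L'r_j,\quad j\ge0,\\
H_j,&L'r_{j+1}\le y\le Lr_j,\quad j\ge0.
\end{cases}
\]
By \eqref{cross} and \eqref{bottom}, $U=H_{j-1}$ near the surface $y=L'r_j$, and $U=H_j$ near the surface $y=Lr_j$. Hence $U$ is superharmonic near each point of $D$, and so in $D$.

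Moreover, $U\ge P_j(x_1)/3$ for $L'r_{j+1}\le y\le L'r_j$. Since $1/2\le\psi\le2$, a bounded shift of the index $j$ changes $P_j$ by a bounded factor. This gives the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $\psi_i(s)=\psi(s+i/N)$ for $i=1,\dots,N$. By \eqref{logmean} and the uniform convergence of Riemann sums, there are $a>0$ and $N$ such that
\[
\sum_{i=1}^N\log\psi_i(s)\ge aN\quad\text{for all }s.
\]
The corresponding products satisfy $\prod_iP_j^{(i)}\ge e^{aNj}$. Hence $\max_iP_j^{(i)}\ge e^{aj}$ everywhere. Lemmas \ref{block} and \ref{product} apply to each $\psi_i$. Fix $M$ and $\delta$ that are suitable for all $i$.

Translate $\Om$ so that $x_n$ attains its minimum over $\overline\Om$ at the origin. Near the origin, $\Om$ is the region above the graph of a $C^1$ function $\phi_0\ge0$ with $\phi_0(0)=0$ and $\nabla\phi_0(0)=0$. Put $\phi(x')=\zeta(|x'|/r)\phi_0(x')$, with $0\le\zeta\le1$ as in the proof of Lemma \ref{block}. For small $r$, the function $\phi$ is $\delta$-Lipschitz, $\Om\subset D$, and $\Om$ coincides with $D$ near the origin. So $y\le2d\le1$ in $\Om\cap B_0$, where $B_0$ is a small ball centered at the origin.

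The functions $U_i$ given by Lemma \ref{product} satisfy $\max_iU_i\ge c\,y^{-s_0}$ for $y\le1$, with $s_0=a/\log M$. It remains to restrict them to $\Om$ and multiply them by a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix a Whitney decomposition of $\Om$. For a union $F$ of Whitney cubes, put $F^*=\{x\in\Om:B_x\cap F\ne\emptyset\}$. Let $s(F)$ be the supremum of all $s$ such that $d^{-s}\mathbf 1_F$ has a superharmonic majorant in $\Om$.

We use the following consequence of \eqref{wh} and \eqref{chain}. If $v\ge0$ is superharmonic and $v\ge\lambda$ on a subset of measure at least $|Q|/N$ of a Whitney cube $Q$, then $v\ge c\lambda$ on $Q^*$. In particular, $d^{-s}\mathbf 1_{F^*}$ has a superharmonic majorant for every $s<s(F)$.

Let $E$ be the union of the Whitney cubes contained in $B_0$. For each such cube, some $U_i$ is at least $d^{-s_0}$ on a portion $1/N$ of it. So $E=E_1\cup\dots\cup E_N$, where $E_i$ is a union of Whitney cubes with $s(E_i)\ge s_0$.

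On the other hand, $s(E)\le0$. Otherwise some positive superharmonic function $v$ would tend to $\infty$ at every point of $\partial\Om\cap B_0$. Let $h>0$ be a $p$-harmonic function in $\Om$ with continuous boundary values supported in $B_0$. By comparison, $v\ge\lambda h$ for all $\lambda>0$, which is impossible.

Let $l\ge2$ be the first index with $s(E_1\cup\dots\cup E_l)<s_0$. Put $F_1=E_1\cup\dots\cup E_{l-1}$ and $F_2=E_l$. Then we can choose $s$ such that
\begin{equation}\label{gap}
s(F_1\cup F_2)<s<\min\big(s(F_1),s(F_2)\big).
\end{equation}

For a union $F$ of Whitney cubes and $t\in\R$, the measure $\mu_{F,t}=d^{-p-t(p-1)}\mathbf 1_F\,dx$ satisfies
\begin{equation}\label{muF}
c\,d^{-t}\mathbf 1_F\le\W_\Om\mu_{F,t}\le C\,d^{-t}\mathbf 1_{F^*}.
\end{equation}
In a $C^1$ domain, \eqref{hardy} holds and $k\le C\log(e\operatorname{diam}\Om/d)$. So for every $\eta>0$ there is an exponential function $\theta$ that satisfies \eqref{dini} and $\Theta\ge c\,d^{\,\eta}$. By Theorem \ref{thm1}, the equation $-\Delta_pu=\mu_{F,t}$ has a positive solution if $t<s(F)$, and it has no nonnegative supersolution if $t>s(F)$. In view of \eqref{gap}, part (i) holds with
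\[
f_i=d^{-p-s(p-1)}\mathbf 1_{F_i}
\]
and any sufficiently small $\ep>0$.

For (ii), put $\sigma=d^{-p-s(p-1-q)}\mathbf 1_{F_1}$. Then
\begin{equation}\label{sigmaF}
c\,d^{-s}\mathbf 1_{F_1}\le(\W_\Om\sigma)^{1/\beta}\le C\,d^{-s}\mathbf 1_{F_1^*}.
\end{equation}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. We have $\W^{2t}\nu\le C(t^p\mathcal M\nu)^{1/(p-1)}$. The weak type inequality for $\mathcal M$ gives, for $B=B(x,t)$,
\[
\kappa(B)^q\le C\,t^{n\beta+p(1-\beta)}\sup_B\sigma .
\]
Hence $\K_\Om\sigma\le C\,d^{-s}\mathbf 1_{F_1^*}$. Since $s<s(F_1)$, Theorem \ref{thm1}(ii) yields a positive solution of $-\Delta_pu=\sigma u^q$. Since $s<s(F_2)$, there is also one of $-\Delta_pu=f_2$.

Suppose that $u$ is a nonnegative supersolution of $-\Delta_pu=\sigma u^q+f_2$. By \eqref{gap}, $F_2\neq\emptyset$, so $u>0$. Theorem \ref{thm1}(i), \eqref{muF} and \eqref{sigmaF} give $u\ge c\,d^{-s}$ on $F_1\cup F_2$. This contradicts \eqref{gap}.
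\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $w_i>0$ solve $-\Delta_pw_i=d^{-\ep}f_i$. These functions are finite everywhere by \eqref{km}. Put $f_{ij}=f_i\mathbf 1_{\Om_j}$ and $h_j=d^{\,\ep}(f_{1j}+f_{2j})$. If $P$ existed, then by comparison
\begin{align*}
u_{h_j}(x)&\le C\,P(f_{1j}+f_{2j})\le C\,[P(f_{1j})+P(f_{2j})]\\
&\le C\,[u_{d^{-\ep}f_{1j}}(x)+u_{d^{-\ep}f_{2j}}(x)]\le C\,[w_1(x)+w_2(x)].
\end{align*}
The increasing sequence $u_{h_j}$ would therefore converge to a superharmonic solution of $-\Delta_pu=d^{\,\ep}(f_1+f_2)$. This contradicts Theorem \ref{thm2}(i).
\end{proof}

\begin{Rem}
1. Parts (i) and (ii) of Theorem \ref{thm1}, and Theorem \ref{thm3}, hold with the same proofs for operators $\operatorname{div}\mathcal A(x,\nabla u)$ with measurable coefficients. It suffices that $\mathcal A$ satisfy the assumptions of \cite{HKM} with weight $1$, which include homogeneity in $\xi$, together with
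\[
(\mathcal A(x,\xi)-\mathcal A(x,\xi'))\cdot(\xi-\xi')\ge c\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2 .
\]
The last condition is used only in \eqref{mono}. The constants then depend also on the structure of $\mathcal A$.

2. In Sec.~\ref{sec5}, the $C^1$ regularity of $\partial\Om$ is needed only near one point where $\Om$ has a supporting hyperplane. Elsewhere Lipschitz regularity is enough. Thus Theorem \ref{thm2} and Corollary \ref{cor2} also hold, for example, in a cube.
\end{Rem}

\end{document}
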